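\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
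\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title[Twisted Kazhdan--Lusztig conjecture]{A short proof of the twisted
Kazhdan--Lusztig conjecture for $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chai's twisted Kazhdan--Lusztig formula for the
unramified principal series of $\GL_n(F)\rtimes\mathbb{Z}/2$. The outer
automorphism acts on Ginzburg's modules for the ordinary affine Hecke algebra by
transport of structure. Since the Vogan variety is smooth, this action differs
from the Whittaker-normalized one by a sign depending only on the infinitesimal
parameter, and such a sign does not affect multiplicities. We also reprove that
Chai's parametrization is the Whittaker-normalized one, by evaluating both on a
single linear form.
\end{abstract}

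\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\mathscr{O}$,
maximal ideal $\mathscr{P}=\varpi\mathscr{O}$ and residue field of order $q$.
Put $\cG=\GL_n(F)$ and $G=\GL_n(\C)$, and write $\mathcal{B}=\mathcal{T}\cU$ for
the upper triangular Borel subgroup of $\cG$. All representations of $\cG$ below
are smooth of finite length, with constituents in unramified principal series.

Accordingly, a Langlands parameter will mean a homomorphism
$\phi:W_F\times\mathrm{SL}_2(\C)\to G$ which is trivial on inertia, semisimple
on $W_F$ and algebraic on $\mathrm{SL}_2(\C)$. It has a standard representation
$E(\phi)$ with Langlands quotient $M(\phi)$. Let $\Fr$ be a Frobenius element
with $|\Fr|=q$. The infinitesimal parameter $\lambda$ of $\phi$ is determined by
\[
t=\lambda(\Fr)=\phi\bigl(\Fr,\diag(q^{1/2},q^{-1/2})\bigr).
\]
We fix $\lambda$ and put
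\[
V=\{x\in\mathfrak{gl}_n(\C)\mid \Ad(t)x=qx\},\qquad Z=Z_G(t).
\]
The element $y_\phi=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$
lies in the Vogan variety $V$. The map $\phi\mapsto C_\phi=Z\cdot y_\phi$ is a
bijection from the conjugacy classes of parameters with infinitesimal parameter
$\lambda$ to the $Z$-orbits in $V$. Each stabilizer $Z_y$ is connected, being
the unit group of the algebra of matrices commuting with $t$ and $y$. With $i_y$
the inclusion of $y=y_\phi$, the untwisted Kazhdan--Lusztig formula
\cite{KL,CG,Sol1} reads
\begin{equation}\label{eq:KL}
m\bigl(M(\psi),E(\phi)\bigr)=\sum_k\dim H^k\bigl(i_y^!\IC(C_\psi)\bigr).
\end{equation}

Let $J$ be the antidiagonal matrix with entries $-1,1,\dots,(-1)^n$. The formula
$g\mapsto J\,{}^tg^{-1}J^{-1}$ defines involutions $\gamma$ of $\cG$ and
$\hat\gamma$ of $G$. Put
\[
\cG^+=\cG\rtimes\langle\gamma\rangle,\qquad
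G^+=G\rtimes\langle\hat\gamma\rangle,\qquad Z^+=Z_{G^+}(t).
\]
We write $\phi^\vee=\hat\gamma\circ\phi$ and call $\phi$ self-dual if it is
$G$-conjugate to $\phi^\vee$. The groups $\pi_0(Z_{G^+}(\phi))$ and
$\pi_0(Z^+_{y_\phi})$ coincide: both have order two if $\phi$ is self-dual, and
both are trivial otherwise. Let $\Xi(\lambda,{}^L\cG^+)$ be the set of pairs
$(\phi,\rho)$, where $\phi$ has infinitesimal parameter $\lambda$ and is taken up
to $Z^+$-conjugacy, and $\rho$ is a character of this group. For self-dual
$\phi$ we regard $\rho$ as a sign. The pairs $\xi^+\in\Xi(\lambda,{}^L\cG^+)$
index the simple $Z^+$-equivariant perverse sheaves $\IC(\xi^+)$ on $V$.

Fix a $\gamma$-invariant generic character
$\Psi(u)=\prod_i\varphi_i(u_{i,i+1})$ of $\cU$. If $\phi$ is self-dual, let
$E^+_W(\phi,\rho)$ be the extension of $E(\phi)$ to $\cG^+$ in which $\gamma$
multiplies the $\Psi$-Whittaker functional by $\rho$, and let $M^+_W(\phi,\rho)$
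be its irreducible quotient. If $\phi$ is not self-dual, put
$E_W^+(\phi,1)=\ind_{\cG}^{\cG^+}E(\phi)$ and
$M_W^+(\phi,1)=\ind_{\cG}^{\cG^+}M(\phi)$. The first result is the twisted
Kazhdan--Lusztig formula for these representations.

\begin{theorem}\label{thm:A}
Let $\xi^+=(\psi,\rho')$ and $\zeta^+=(\phi,\rho)$ belong to
$\Xi(\lambda,{}^L\cG^+)$, and let $y=y_\phi$. Then
\[
m\bigl(M^+_W(\xi^+),E^+_W(\zeta^+)\bigr)
=\sum_k\dim H^k\bigl(i_y^!\IC(\xi^+)\bigr)^{\rho},
\]
where the superscript denotes the $\rho$-isotypic part.
\end{theorem}

Chai \cite{Ch} defines representations $M^+(\phi,\rho)$ and $E^+(\phi,\rho)$ in
another way, through graded Hecke algebras of disconnected groups. We recall
the definition in Section~\ref{sec:graded}. As in \cite[\S6.1]{Ch}, call $\Psi$
unramified if each $\varphi_i$ is trivial on $\mathscr{O}$ and nontrivial on
$\mathscr{P}^{-1}$. The second result compares the two parametrizations.

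\begin{theorem}\label{thm:B}
If $\Psi$ is unramified, then $M^+(\phi,\rho)\simeq M^+_W(\phi,\rho)$ and
$E^+(\phi,\rho)\simeq E^+_W(\phi,\rho)$ for all $(\phi,\rho)$. In particular, the
formula of Theorem~\ref{thm:A} holds for $M^+$ and $E^+$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Ch}, where
$F=\mathbb{Q}_p$. The proof given there extends the geometric realization of
graded Hecke algebras, its localization, and parabolic induction to disconnected
groups. It then computes the effect of intertwining operators on Whittaker
functionals.

Our proof of Theorem~\ref{thm:A} uses only the affine Hecke algebra of $\cG$.
The representation $E(\phi)$ is realized on the homology of a variety of flags,
and an element of $Z^+_y$ outside $G$ acts on that variety. This extends
$E(\phi)$ to $\cG^+$, and the usual proof of \eqref{eq:KL} gives the
multiplicities for these extensions. To compare them with the Whittaker
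normalization, note that the generic constituent of $E(\phi)$ corresponds to the
constant sheaf on $V$. A linear automorphism of $V$ acts trivially on the costalk
of this sheaf at a fixed point. So the two normalizations differ by the same sign
for every $\phi$, and the sign cancels from the formula.

Section~2 collects the facts we need about $\cG$. Section~3 recalls Ginzburg's
construction and checks that it is equivariant under $Z^+$. Section~4 proves
Theorem~\ref{thm:A}. Section~5 proves Theorem~\ref{thm:B}; graded Hecke algebras
appear only there, because they enter the definition of $M^+$ and $E^+$.

Both results are due to Chai, and only the proofs are new. The twisted formula
is an input to the recent work \cite{CHL} on Arthur packets. Solleveld
\cite{Sol1} proved a multiplicity formula for graded Hecke algebras of
disconnected groups, which we do not use. The filtration in
Lemma~\ref{lem:filt} is Ginzburg's \cite[\S8.6]{CG}. The compatibility of his
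construction with pinned automorphisms is used in \cite[\S20]{ABPS}. Adams,
Arancibia Robert and Mezo \cite{AAM} compare Whittaker and geometric extensions
for real groups through the generic constituent of a standard module, and we
follow that idea. The relations between genericity, the sign character and the
open orbit are known; see \cite{BM,Sol2}. The use of the largest shuffle in
Proposition~\ref{prop:conn} is borrowed from \cite{KR}.

\section{Representations of the $p$-adic group}

\subsection{Iwahori--Hecke algebra}
Let $\cJ$ be the Iwahori subgroup of matrices in $\GL_n(\mathscr{O})$ that are
upper triangular modulo $\mathscr{P}$, and let $\cH$ be its Hecke algebra. It is
generated by the finite Hecke algebra $\cH_W$ of $W=S_n$ and commuting elements
$\theta_x=\theta_1^{x_1}\cdots\theta_n^{x_n}$, $x\in\mathbb{Z}^n$. For dominant
$x$, the element $\theta_x$ is the normalized characteristic function of
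$\cJ x(\varpi^{-1})\cJ$. For a simple root $\alpha$ with reflection $s$ we have
$(T_s+1)(T_s-q)=0$ and
\begin{equation}\label{eq:Bern}
\theta_x(1+T_s)-(1+T_s)\theta_{s(x)}
=(\theta_x-\theta_{s(x)})\,\frac{q-\theta_{-\alpha}}{1-\theta_{-\alpha}}.
\end{equation}
A weight of a module is a joint generalized eigenvalue $\nu\in(\C^\times)^n$ of
$\theta_1,\dots,\theta_n$.

The functor $\pi\mapsto\pi^{\cJ}$ is an equivalence from our representations to
finite-dimensional $\cH$-modules \cite{Bo}, and we often omit it from the
notation. It turns normalized induction from a standard parabolic subgroup with
Levi factor $\mathcal{Q}$ into $\cH\otimes_{\cH_Q}-$, where $\cH_Q\subset\cH$ is
the Iwahori--Hecke algebra of $\mathcal{Q}$ \cite{Ja}. The character
$\bigotimes_i|\cdot|^{z_i}$ of $\mathcal{T}$ has weight $(q^{z_i})_i$.

Since $\gamma$ preserves $\cJ$, $\mathcal{B}$ and $\mathcal{T}$, it acts on $\cH$
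by
\begin{equation}\label{eq:gamma}
\gamma(T_{s_i})=T_{s_{n-i}},\qquad \gamma(\theta_i)=\theta_{n+1-i}^{-1}.
\end{equation}
An extension of $\pi$ to $\cG^+$ is an involutive isomorphism
$\pi\to\gamma^*\pi$. By the equivalence, this is the same as an involution $I$ of
$\pi^{\cJ}$ with $Ih=\gamma(h)I$ for all $h\in\cH$. For a representation $\pi^+$
of $\cG^+$ and a sign $\epsilon$, we obtain $\pi^+\otimes\epsilon$ by multiplying
the action of $\gamma$ by $\epsilon$.

\subsection{Standard representations}
A segment is a sequence $\Delta=(c,qc,\dots,q^{m-1}c)$ in $\C^\times$. Its
Steinberg representation $\St(\Delta)$ corresponds to the one-dimensional module
of weight $\Delta$ on which every $T_s$ acts by $-1$. Choose a basis of
$t$-eigenvectors in which $y_\phi$ has Jordan form. The eigenvalues along the
Jordan chains form segments $\Delta_1,\dots,\Delta_k$, of lengths
$n_1,\dots,n_k$. If they are listed so that the absolute values of their first
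entries do not increase, then
\[
E(\phi)\simeq\St(\Delta_1)\times\dots\times\St(\Delta_k),
\]
because Steinberg representations of unlinked segments commute \cite{Ze}. Thus
$E(\phi)$ is a quotient of a principal series, and
$\dim E(\phi)^{\cJ}=n!/\prod_i n_i!$. We use three classical facts.
\begin{enumerate}
\item[(S1)] $M(\phi)$ is the only irreducible quotient of $E(\phi)$ and occurs in
it once. Non-conjugate parameters give non-isomorphic $M(\phi)$ \cite{Ze}.
\item[(S2)] The functor of coinvariants $\pi\mapsto\pi_{\cU,\Psi}$ is exact, and
$E(\phi)_{\cU,\Psi}$ is a line \cite{Ro}. So $E(\phi)$ has exactly one generic
constituent.
\item[(S3)] Every nonzero subrepresentation of $E(\phi)$ is generic \cite{JS}.
\end{enumerate}

The involution $\gamma$ reverses the order of the blocks and inverts the
segments. Hence $\gamma^*E(\phi)\simeq E(\phi^\vee)$ and
$\gamma^*M(\phi)\simeq M(\phi^\vee)$. By (S1), all endomorphisms of $E(\phi)$ are
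scalars. So for self-dual $\phi$ there are exactly two extensions of $E(\phi)$ to
$\cG^+$, and $\gamma$ acts on their lines of coinvariants by opposite signs. These
are the representations $E^+_W(\phi,\pm1)$. Their quotients $M^+_W(\phi,\pm1)$ are
the two extensions of $M(\phi)$.

\section{Representations of the affine Hecke algebra}

\subsection{Geometry of the affine Hecke algebra}
Let $\cF$ be the variety of complete flags
$\C^n=F_0\supset F_1\supset\dots\supset F_n=0$, and let $\mathcal{N}$ be the
nilpotent cone. Put
\[
\widetilde{\mathcal{N}}=\{(x,F_\bullet)\in\mathcal{N}\times\cF\mid
xF_{i-1}\subset F_i\text{ for all }i\},\qquad
\cX=\widetilde{\mathcal{N}}\times_{\mathcal{N}}\widetilde{\mathcal{N}}.
\]
The group $G\times\C^\times$ acts on these varieties, with $z\in\C^\times$
scaling $x$ by $z^{-1}$. Let $\mathcal{L}_i$ be the line bundle $F_{i-1}/F_i$ on
the diagonal of $\cX$. Consider also the component of $\cX$ formed by the triples
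$(x,F_\bullet,F'_\bullet)$ with $F_j=F'_j$ for $j\ne i$ and
$xF_{i-1}\subset F_{i+1}$. Let $\Omega_i$ be the line bundle on it whose fibre is
the cotangent space of $\mathbb{P}(F_{i-1}/F_{i+1})$ at $F'_i/F_{i+1}$.

Put $a=(t,q)$, and let $A$ be the Zariski closure of the group it generates. The
fixed locus $\mathcal{N}^a$ is $V$, the variety
$\widetilde V=\widetilde{\mathcal{N}}^a$ is smooth, and the projection
$\mu:\widetilde V\to V$ is proper. For $y\in V$ put
\[
\cF_y=\mu^{-1}(y),\qquad \cK=\mu_*\mathbb{D}_{\widetilde V},\qquad
\bE_y=H_*(\cF_y)=H^{-*}(i_y^!\cK).
\]
Here $\mathbb{D}$ is the dualizing complex and $H_*$ is Borel--Moore homology
with complex coefficients.

\begin{theorem}[Kazhdan--Lusztig, Ginzburg]\label{thm:CG}
\leavevmode
\begin{enumerate}
\item The rules $\theta_i\mapsto[\mathcal{L}_i]$ and
$T_{s_i}\mapsto-1-[\Omega_i]$ identify $\cH$ with the convolution algebra
$K^{G\times\C^\times}(\cX)$, specialized at $q\in\C^\times$.
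\item Restriction to $A$, localization at $a$ and the Riemann--Roch map give a
surjective algebra homomorphism $\cH\to H_*(\cX^a)$.
\item There is an algebra isomorphism $H_*(\cX^a)\simeq\Ext^*(\cK,\cK)$ which
matches the convolution action on $\bE_y$ with the natural action on
$H^*(i_y^!\cK)$.
\end{enumerate}
\end{theorem}

These are Theorem 7.2.5 with \S7.6, Proposition 8.1.5, and Theorem 8.6.7 with the
rest of \S8.6 in \cite{CG}; see also \cite{KL}, and \cite{Ar} for $\GL_n$. The
sources normalize the generators differently, by standard involutions of the
generic Hecke algebra. About the image of $T_{s_i}$ we use only that it is given
by the same rule for all $i$.

Thus $\bE_y$ is an $\cH$-module. Let $\cF_{y,\nu}\subset\cF_y$ be the open and
closed subset on which $t$ acts on $F_{i-1}/F_i$ by $\nu_i$ for all $i$. Then
\begin{equation}\label{eq:weights}
\theta_i\text{ acts on }H_*(\cF_{y,\nu})\text{ as }
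\nu_i\exp c_1(\mathcal{L}_i).
\end{equation}

Viewing flags as Borel subalgebras, we let $G^+$ act on $\cF$,
$\widetilde{\mathcal{N}}$ and $\cX$. An element $g\in Z^+$ then gives an
isomorphism $\cF_y\to\cF_{gy}$, and hence a map $g_*:\bE_y\to\bE_{gy}$.

\begin{lemma}\label{lem:equiv}
If $g\in Z^+\setminus Z$, then $g_*(hv)=\gamma(h)g_*(v)$ for $h\in\cH$ and
$v\in\bE_y$.
\end{lemma}

\begin{proof}
The action of $G^+$ on $\widetilde{\mathcal{N}}\to\mathcal{N}$ normalizes that of
$G\times\C^\times$. So $G^+$ acts on $K^{G\times\C^\times}(\cX)$ by algebra
automorphisms, and $G$ acts trivially. The element $\hat\gamma$ sends
$F_\bullet$ to the flag $(JF_{n-i}^{\perp})_i$. It therefore carries
$\mathcal{L}_i$ to $\mathcal{L}_{n+1-i}^{-1}$ and $\Omega_i$ to $\Omega_{n-i}$.
By \eqref{eq:gamma}, every element of $G^+\setminus G$ acts on $\cH$ as $\gamma$.

Our element $g$ centralizes $A$. So it is an $A$-equivariant automorphism of
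$\widetilde{\mathcal{N}}\to\mathcal{N}$, and restriction to $A$ commutes with it.
The other maps in Theorem~\ref{thm:CG}(2) are built from restriction to the fixed
locus, the Euler class of its normal bundle, the Chern character and the Todd
class. All of these commute with $A$-equivariant automorphisms, and so does the
convolution action of $H_*(\cX^a)$ on the fibres of $\mu$.
\end{proof}

\subsection{Filtration of standard modules}
Put $\overline{\cK}=\bigoplus_j{}^pH^j(\cK)$. By the decomposition theorem,
$\cK\simeq\bigoplus_j{}^pH^j(\cK)[-j]$ and $\overline{\cK}$ is semisimple. It is
$Z^+$-equivariant, and the stabilizers $Z_y$ are connected, so
\begin{equation}\label{eq:decomp}
\overline{\cK}=\bigoplus_C\bM_C\otimes\IC(C),\qquad
\bM_C=\Hom(\IC(C),\overline{\cK}),
\end{equation}
where $C$ runs over the $Z$-orbits in $V$. Taking perverse cohomology gives a
homomorphism
\[
\Ext^*(\cK,\cK)\to\End(\overline{\cK})=\prod_C\End(\bM_C),
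\]
which is surjective because $\cK$ splits. Hence each $\bM_C$ is a simple
$\cH$-module or zero.

For $g\in Z^+$, the identification of constant sheaves on $C$ and $gC$ extends to
an isomorphism $g_*\IC(C)\simeq\IC(gC)$. We obtain maps $g_*:\bM_C\to\bM_{gC}$,
and $Z^+$ acts diagonally on \eqref{eq:decomp}. The connected group $Z$ acts
trivially on each $\bM_C$.

\begin{lemma}\label{lem:filt}
The module $\bE_y$ has a finite decreasing filtration by submodules, stable under
$Z^+_y$, with
\[
\mathrm{gr}^d\,\bE_y=\bigoplus_C\bM_C\otimes H^d\bigl(i_y^!\IC(C)\bigr).
\]
Here $\cH$ acts on the first factors and $Z^+_y$ acts diagonally.
\end{lemma}

\begin{proof}
Let $\bE_y^{\ge d}$ be the sum over $k$ of the images of
$H^k(i_y^!\,{}^p\tau_{\le k-d}\cK)$ in $H^k(i_y^!\cK)$. A morphism
$\cK\to\cK[m]$ takes ${}^p\tau_{\le j}\cK$ to $({}^p\tau_{\le j+m}\cK)[m]$, so it
preserves $\bE_y^{\ge d}$. Since $\cK$ splits, the natural map
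\[
\bE_y^{\ge d}/\bE_y^{\ge d+1}\to\bigoplus_jH^d\bigl(i_y^!\,{}^pH^j(\cK)\bigr)
=H^d(i_y^!\overline{\cK})
\]
is an isomorphism. Neither the filtration nor this map depends on a splitting, so
both are compatible with $Z^+_y$ and with $\Ext^*(\cK,\cK)$. Now use
\eqref{eq:decomp}.
\end{proof}

\section{Langlands parameters}

Let $C_0$ be the open orbit in $V$. Since $V$ is a vector space, $\IC(C_0)$ is a
shift of the constant sheaf on $V$, and also of $\mathbb{D}_V$.

\subsection{Connected case}
The following proposition is known, through the induction theorem of \cite{KL}.
We include a direct proof, so that no conventions have to be matched with the
literature. Together with Lemma~\ref{lem:filt} it gives \eqref{eq:KL}.

\begin{proposition}\label{prop:conn}
Let $y=y_\phi$. Then $\bE_y\simeq E(\phi)$ and $\bM_{C_\phi}\simeq M(\phi)$. The
module $\bM_{C_0}$ is generic.
\end{proposition}

\begin{proof}
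The torus which rescales the Jordan chains of $y$ acts on $\cF_y$. Its fixed
points are the coordinate flags that respect the order in each chain, so they
correspond to the shuffles of $\Delta_1,\dots,\Delta_k$. Every nonempty
$\cF_{y,\nu}$ contains a fixed point. By \eqref{eq:weights}, the weights of
$\bE_y$ are therefore exactly these shuffles. Since $\cF_y$ has no odd homology
\cite{DLP}, counting fixed points gives
$\dim\bE_y=n!/\prod_in_i!=\dim E(\phi)^{\cJ}$.

Choose a total order on $\C^\times$ that refines the order by absolute value.
List the segments by decreasing first entry, with longer segments first in case
of ties. Their concatenation $\nu$ is the lexicographically largest shuffle.
Indeed, the entries of $\Delta_1$ after the first exceed the first entries of all
segments, so the largest shuffle begins with $\Delta_1$, and we continue by
induction.

Let $v\in H_0(\cF_{y,\nu})$ be the class of a point. By \eqref{eq:weights} it is
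an eigenvector of weight $\nu$. Suppose that the simple reflection $s=s_\alpha$
exchanges two positions in the same segment. Then $\theta_{-\alpha}v=qv$, so by
\eqref{eq:Bern} the vector $(1+T_s)v$ has weight $s\nu$. As $s\nu>\nu$, this
vector is zero. Thus $v$ spans a copy of $\bigotimes_i\St(\Delta_i)$, and we get a
homomorphism
\[
\beta:E(\phi)\to\bE_y
\]
with image $\cH v$. If $y\in C_0$, then $\bE_y=\bM_{C_0}$ by
Lemma~\ref{lem:filt}. In that case $\beta$ is surjective, hence bijective, and
$\bM_{C_0}$ is nonzero and generic.

Now let $y$ be arbitrary. Since $\bM_{C_0}\ne0$, there is a split injection
$j:\mathbb{D}_V\to\cK[m]$ for some $m$. Let $e\in\End(\cK)$ be a projector onto
its image. The trace morphism $\mathrm{tr}:\cK\to\mathbb{D}_V$ induces the
pushforward $H_*(\cF_y)\to H_*(\{y\})$, which is nonzero on $v$. So
$(j\circ\mathrm{tr})v$ is a nonzero vector of $\cH v$ fixed by $e$. The idempotent
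$e$ kills $\bM_C$ for $C\ne C_0$, and hence $\bM_{C_0}$ is a constituent of
$\cH v$. By (S2), $\ker\beta$ has no generic constituent, so it is zero by (S3).
Comparing dimensions shows that $\beta$ is an isomorphism.

By (S1), the modules $M(\phi)$ are pairwise distinct, and there are as many of
them as there are orbits. Each is some $\bM_C$ by Lemma~\ref{lem:filt}, so no
$\bM_C$ is zero. Finally, for $d\le\dim C_\phi$ the cosupport condition shows that
$H^d(i_y^!\IC(C))$ vanishes unless $C=C_\phi$ and $d=\dim C_\phi$, when it is a
line. So $\bM_{C_\phi}$ is a simple quotient of $\bE_y$, and it equals $M(\phi)$.
\end{proof}

\subsection{Disconnected case}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Suppose first that $\phi$ and $\psi$ are both self-dual.} Choose
$g\in Z^+_y\setminus Z$. As $g^2$ lies in the connected group $Z_y$, the map $g_*$
is an involution of $\bE_y$. By Lemma~\ref{lem:equiv} it defines an extension
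$\bE_y^+$ of $E(\phi)$ to $\cG^+$.

Let $C$ be a $Z^+$-stable orbit, and let $\sigma_C$ be the action of the
nontrivial element of $Z^+/Z$ on $\bM_C$. By Lemma~\ref{lem:filt}, $\gamma$ acts
on the summand $\bM_C\otimes H^*(i_y^!\IC(C))$ of $\mathrm{gr}\,\bE_y^+$ as
$\sigma_C\otimes g_*$. We make the following observation.
\begin{itemize}
\item[$(*)$] If $C=C_\phi$ or $C=C_0$, then $H^*(i_y^!\IC(C))$ is a line on which
$g$ acts trivially.
\end{itemize}
Indeed, in both cases $\overline{C}$ is smooth at $y$. The costalk is then spanned
by the orientation class, which the holomorphic map $g$ preserves.

Applying $(*)$ with $y\in C$ shows that $\sigma_Ch=\gamma(h)\sigma_C$. So
$\sigma_C$ defines an extension $\bM_C^+$ of $\bM_C$. The orbits that are not
$Z^+$-stable contribute no $\gamma$-invariant constituent to $\bE_y$. Hence, for
$\epsilon=\pm1$,
\begin{equation}\label{eq:geo}
m(\bM_C^+\otimes\epsilon,\bE_y^+)
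=\sum_k\dim H^k\bigl(i_y^!\IC(C)\bigr)^{\epsilon}.
\end{equation}

Let $c$ be the sign by which $\gamma$ acts on the line $(\bM_{C_0}^+)_{\cU,\Psi}$.
It does not depend on $\phi$. By $(*)$ and \eqref{eq:geo}, $\bM_{C_0}^+$ is a
constituent of $\bE_y^+$. By (S2), $\gamma$ therefore acts by $c$ on
$(\bE_y^+)_{\cU,\Psi}$. In the same way $\bM^+_{C_\phi}$ is a constituent of
$\bE_y^+$, and by (S1) it is the irreducible quotient. Thus, for every self-dual
$\phi$,
\[
E^+_W(\phi,\rho)\simeq\bE_y^+\otimes c\rho,\qquad
M^+_W(\phi,\rho)\simeq\bM_{C_\phi}^+\otimes c\rho.
\]
The multiplicity in the theorem is now the left side of \eqref{eq:geo} with
$C=C_\psi$ and $\epsilon=\rho\rho'$. Since $\IC(\xi^+)$ is $\IC(C_\psi)$ with its
equivariant structure twisted by $\rho'$, the formula follows.

The other cases reduce to \eqref{eq:KL} by Clifford theory.

\emph{Suppose that $\psi$ is self-dual and $\phi$ is not.} Inducing a composition
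series of $E(\phi)$ shows that the left side is $m(M(\psi),E(\phi))$, because
$\ind_{\cG}^{\cG^+}M(\psi)$ is the sum of the two extensions of $M(\psi)$. The
right side is that of \eqref{eq:KL}.

\emph{Suppose that $\psi$ is not self-dual.} The left side is then the
multiplicity of $M(\psi)$ in the restriction of $E^+_W(\zeta^+)$ to $\cG$. This is
$m(M(\psi),E(\phi))$ if $\phi$ is self-dual, and
$m(M(\psi),E(\phi))+m(M(\psi^\vee),E(\phi))$ otherwise. If $Z^+=Z$, then $\phi$ is
not self-dual, and the last term vanishes because $\psi^\vee$ has a different
infinitesimal parameter. As $\IC(\xi^+)=\IC(C_\psi)$, the formula is
\eqref{eq:KL}. If $Z^+\ne Z$, we may conjugate $\psi^\vee$ to have infinitesimal
parameter $\lambda$, and $\IC(\xi^+)=\IC(C_\psi)\oplus\IC(C_{\psi^\vee})$. This
settles the case where $\phi$ is not self-dual. If $\phi$ is self-dual, then
$\pi_0(Z^+_y)$ exchanges the costalks of the two summands. Each isotypic part has
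the dimension of one of them, and \eqref{eq:KL} applies again.
\end{proof}

\section{Whittaker normalization}

If $\phi$ is not self-dual, then $M^+(\phi,1)$ and $E^+(\phi,1)$ are induced from
$M(\phi)$ and $E(\phi)$, and Theorem~\ref{thm:B} is immediate. From now on $\phi$
is self-dual, so that $\det t=\pm1$, and $\Psi$ is unramified.

\subsection{Sign functional}
A \emph{sign functional} on a module $X$ over a finite Hecke algebra is a linear
form that vanishes on $(1+T_s)X$ for every simple reflection $s$. Write
$\cH_{W_Q}\subset\cH_W$ for the finite Hecke algebra of a standard Levi subgroup
$Q$. By Frobenius reciprocity, a sign functional on an $\cH_{W_Q}$-module $X$
extends uniquely to one on $\cH_W\otimes_{\cH_{W_Q}}X$. The same holds for any
pair of nested standard Levi subgroups.

\begin{lemma}\label{lem:sign}
The sign functionals $\ell$ on $E^+_W(\phi,\rho)^{\cJ}$ form a line, and
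$\ell\circ\gamma=\rho\,(\det t)^{n-1}\ell$.
\end{lemma}

\begin{proof}
The representation $E(\phi)$ is a quotient of a principal series $\Pi$, and
$\Pi^{\cJ}$ is free of rank one over $\cH_W$. So the sign functionals form a space
of dimension at most one. Let $\mathcal{W}$ be the Whittaker functional of
$E(\phi)$. Put $b=\diag(1,\varpi,\dots,\varpi^{n-1})$ and
\[
\ell(v)=\mathcal{W}(bJ\cdot v),\qquad v\in E(\phi)^{\cJ}.
\]
For a simple reflection $s=s_\alpha$, the vector $(1+T_s)v$ is fixed by the root
subgroup $\cU_{-\alpha}(\mathscr{O})$. The conjugate of this group by $bJ$ is
$\cU_{\alpha'}(\mathscr{P}^{-1})$ for a simple root $\alpha'$, and $\Psi$ is
nontrivial on it. Hence $\ell$ is a sign functional.

To see that $\ell\ne0$, pull $\mathcal{W}$ back to $\Pi$. On functions supported
in $\mathcal{B}J\cU$ it is a nonzero multiple of
$f\mapsto\int_{\cU}f(Ju)\Psi(u)^{-1}du$ \cite{Ro,CS}. Let $0\ne f\in\Pi^{\cJ}$ be
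supported on $\mathcal{B}\cJ$. Then $bJ\cdot f$ is supported in
$\mathcal{B}J\cU$, and $u\mapsto(bJ\cdot f)(Ju)$ is a nonzero multiple of the
characteristic function of $b\,\cU(\mathscr{P})b^{-1}$. As $\Psi$ is trivial on
this group, the integral is nonzero.

Finally, $\gamma(bJ)=\varpi^{1-n}bJ$, and the central element $\varpi^{-1}$ acts
on $E(\phi)$ by $\det t$. Therefore
\[
\ell(\gamma v)=\mathcal{W}\bigl(\gamma\cdot\varpi^{1-n}bJ\cdot v\bigr)
=\rho\,(\det t)^{n-1}\ell(v).\qedhere
\]
\end{proof}

\subsection{Definition by graded Hecke algebras}\label{sec:graded}
We recall the construction in \cite[\S5.2]{Ch}, which is a case of
\cite{AMS1,AMS2}. Let $Q\subset G$ be a $\hat\gamma$-stable standard Levi subgroup
that contains the image of $\phi$ and in which $\phi^\vee$ is conjugate to $\phi$.
After conjugation in $Q$, we may assume that $t$ is diagonal and that its compact
part $t_c$ has a standard Levi subgroup $L=Z_Q(t_c)$ as centralizer. Put
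$L^+=Z_{Q\rtimes\langle\hat\gamma\rangle}(t_c)$. Let $w\in W_Q$ be the element for
which $\tau=w\hat\gamma$ fixes $t_c$ and permutes the simple roots of $L$. The
graded Hecke algebra $\mathbb{H}(L^+)$ contains the group algebra of
$W_L\rtimes\langle\tau\rangle$, with basis elements $N_u$. The construction has two
steps.

The first step is geometric. Let $B$ be the standard Borel subgroup of $L$, and
consider the projection
\[
f:\{(x,gB)\in\mathfrak{l}\times L^+/B\mid\Ad(g^{-1})x\in\mathfrak{b}\}
\to\mathfrak{l}.
\]
It is small, and over the regular semisimple locus it is a Galois covering with
group $W_L\rtimes\langle\tau\rangle$. The $N_u$ act on $f_*\C$ by extending the
deck transformations. Put $y=y_\phi$, $r=\frac12\log q$ and
$\bar t=-\log|\phi(\Fr)|+d\phi(\diag(r,-r))$. Let $S$ be the identity component of
the stabilizer of $y$ in $L\times\C^\times$, where $z\in\C^\times$ now scales by
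$z^{-2}$. The specialized equivariant homology
\[
\mathbb{E}=\C_{(\bar t,r)}\otimes_{H_S^*}H_*^S\bigl(f^{-1}(y)\bigr)
\]
is an $\mathbb{H}(L^+)$-module with a central character, on which the $N_u$ act
through $f_*\C$. It has a commuting action of the group
$\pi_0(Z_{L^+}(\bar t,y))$ of order two. Let $X_0$ be its $\rho$-isotypic part,
twisted by the Iwahori--Matsumoto involution. This involution sends $N_s$ to
$-N_s$ for simple $s\in W_L$, and it fixes $N_\tau$.

The second step is Lusztig's reduction \cite[\S\S8--9]{Lu89}. It makes $X_0$ an
$\cH_L$-module, and makes
\[
X_Q(\phi,\rho)=\cH_Q\otimes_{\cH_L}X_0
\]
a module over $\cH_Q\rtimes\langle\gamma\rangle$. We need two of the defining
formulas, both of them identities on $X_0$:
\begin{equation}\label{eq:red}
1+T_s=(1+N_s)u_\alpha\quad(s=s_\alpha\in W_L\text{ simple}),\qquad
N_\tau=\iota_w\gamma.
\end{equation}
Here $u_\alpha$ is an invertible function of the root $\alpha$, and $\iota_w$ is
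the product, along a reduced expression for $w$, of the operators $\iota_s$
defined by
\begin{equation}\label{eq:iota}
1+\iota_s=(1+T_s)\,\frac{\theta_\alpha-1}{q\theta_\alpha-1}.
\end{equation}
The denominators are invertible on the weight spaces that occur, because no
inversion of $w$ is a root of $\hat\gamma(L)$.

The fibre $f^{-1}(y)$ has two pieces, indexed by $L^+/L$, and the component group
exchanges them. So the restriction of $X_Q(\phi,\rho)$ to $\cH_Q$ is the module
built in the same way from the connected group $L$. By the connected theory
\cite{Lu02,Sol1}, this is the standard module of $\mathcal{Q}$ with parameter
$\phi$.

By definition, $M^+(\phi,\rho)$ is the irreducible quotient of $X_G(\phi,\rho)$.
To define $E^+(\phi,\rho)$, take $Q$ with one middle block for all the self-dual
segments and one block for each other segment, placed symmetrically and in
Langlands order. Then $X_Q(\phi,\rho)$ is irreducible, and $E^+(\phi,\rho)$ is its
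normalized induction from $\mathcal{P}\rtimes\langle\gamma\rangle$, where
$\mathcal{P}$ is the standard parabolic subgroup with Levi factor $\mathcal{Q}$.
Its restriction to $\cG$ is $E(\phi)$.

\subsection{Geometry and the comparison theorem}

\begin{lemma}\label{lem:deg}
The module $X_Q(\phi,\rho)$ has a nonzero sign functional $\ell$ for $\cH_{W_Q}$
with $\ell\circ\gamma=\rho\,(\det t)^{n-1}\ell$.
\end{lemma}

\begin{proof}
Pushing forward from the two pieces of $f^{-1}(y)$ to a point gives two linear
forms $d_1,d_2$ on $\mathbb{E}$. Each is nonzero on the homology of its own piece.
Indeed, a Springer fibre has no odd homology, so the class of a point lifts to
equivariant homology. The component group exchanges $d_1$ and $d_2$.

These forms are induced by the two trace morphisms $f_*\C\to\C_{\mathfrak{l}}$.
Since $f$ is small, such a morphism is determined by its restriction to the
regular semisimple locus. There it is the sum over the sheets in one component of
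the covering. Hence $W_L$ fixes $d_1$ and $d_2$, while $\tau$ exchanges them. It
follows that $d=d_1+\rho d_2$ is nonzero on the $\rho$-isotypic part. After the
twist we have $d\circ N_s=-d$ and $d\circ N_\tau=\rho d$ on $X_0$.

By \eqref{eq:red}, $d$ is a sign functional for $\cH_{W_L}$. Extend it to a sign
functional $\ell$ on $X_Q(\phi,\rho)=\cH_{W_Q}\otimes_{\cH_{W_L}}X_0$. By
\eqref{eq:iota} we have $\ell\circ\iota_s=-\ell$. So for $v\in X_0$,
\[
\ell(\gamma v)=\sgn(w)\,\ell(N_\tau v)=\sgn(w)\rho\,\ell(v).
\]
Since $\ell\circ\gamma$ is again a sign functional, this identity holds on all of
$X_Q(\phi,\rho)$.

It remains to compute $\sgn(w)$. Rearranging $t_c$ conjugates $\tau$ by an element
of $W_Q$, which does not change this sign. So we may assume that the middle block
of $t_c$ has at its centre a string of $m_1$ entries $1$ followed by a string of
$m_2$ entries $-1$, and that all other entries of $t_c$ are placed opposite their
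inverses. (If $Q$ has no middle block, $m_1=m_2=0$.) Then $w$ exchanges the two
strings, $\det t=(-1)^{m_2}$, and $n\equiv m_1+m_2\pmod 2$. Hence
\[
\sgn(w)=(-1)^{m_1m_2}=(-1)^{m_2(m_1+m_2-1)}=(\det t)^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:sign}, an extension of $E(\phi)$ is determined by the action of
$\gamma$ on its sign functional. Lemma~\ref{lem:deg} with $Q=G$ therefore gives
$X_G(\phi,\rho)\simeq E^+_W(\phi,\rho)$. Passing to irreducible quotients, we get
$M^+(\phi,\rho)\simeq M^+_W(\phi,\rho)$.

Now take the $Q$ that defines $E^+(\phi,\rho)$. The $\cJ$-fixed functions
supported on $\mathcal{P}\cJ$ form a copy of $X_Q(\phi,\rho)$ under evaluation at
$1$, compatibly with $\cH_{W_Q}$ and $\gamma$. Moreover
$E^+(\phi,\rho)^{\cJ}=\cH_W\otimes_{\cH_{W_Q}}X_Q(\phi,\rho)$. The functional of
Lemma~\ref{lem:deg} thus extends uniquely to a sign functional on
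$E^+(\phi,\rho)^{\cJ}$, with the same eigenvalue under $\gamma$. Hence
$E^+(\phi,\rho)\simeq E^+_W(\phi,\rho)$. The last assertion now follows from
Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
Formulas \eqref{eq:red} and \eqref{eq:iota} follow Lusztig's normalization. The
variants found in the literature give isomorphic modules. Writing $u_\alpha$ to
the left of $1+N_s$ amounts to conjugating by the $\tau$-invariant product of the
$u_\alpha$ over the positive roots of $L$. In \cite[\S6.2]{Ch}, $\iota_s$ is
replaced by $\iota_s\kappa(\theta_\alpha)$ with $\kappa(z)=-z$. Moving the
fraction in \eqref{eq:iota} to the left corresponds to $\kappa(z)=(1-qz)/(q-z)$.
Either change multiplies $\iota_w$ by $\prod\kappa(\theta_i/\theta_j)$, where $i$
and $j$ run over the two strings exchanged by $w$. This product is symmetric in
each string, so it acts on $\gamma X_0$ by a scalar. The values
$\theta_i/\theta_j$ form a multiset of negative real numbers stable under
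inversion, and we have $\kappa(z)\kappa(z^{-1})=\kappa(-1)=1$. So the scalar
is $1$.
\end{remark}

\end{document}
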